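\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ll}{L^1_{\mathrm{loc}}}

\begin{document}

\title{\bf The first-order trace formula for linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trace formula of Hu, Ou and Wang evaluates the sums $\sum\lambda_j^{-m}$ over the eigenvalues of a linear Hamiltonian system $\dot z=J(B+\lambda D)z$ for $m\ge2$. For $m=1$ it evaluates only a conditional trace, which may differ from $\sum\lambda_j^{-1}$. We determine how the two are related. For self-adjoint boundary conditions and continuous coefficients, their difference, in logarithmic mean, is at most the integral of the sum of the positive real parts of the eigenvalues of $JD(t)$. This bound is attained. When $JD(t)$ has imaginary spectrum, the formula therefore holds for every $m\geq1$. If in addition $D$ is H\"older continuous, the first sum converges as a principal value; for merely continuous $D$ it can diverge. With no assumption on the spectrum of $JD$, the formula for $m=1$ holds for almost every $B$, together with a Weyl law. Finally, every real entire function of exponential type that does not vanish at the origin is, up to a constant factor, the characteristic function of a smooth Hamiltonian system.
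\end{abstract}

\noindent{\bf AMS Subject Classification:} 34L15, 34L20, 37J25, 30D15

\medskip
\noindent{\bf Key Words.} trace formula, Hill-type formula, Hamiltonian systems, conditional trace, entire functions

\section{Introduction}

The stability analysis of a symmetric periodic orbit leads to eigenvalue problems of the form
\begin{gather}
\dot z(t)=J(B(t)+\lambda D(t))z(t),\label{sys}\\
Pz(0)+Qz(T)=0.\label{bc}
\end{gather}
Here $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$, the coefficients $B,D$ belong to the space $\mathcal B(2n)$ of continuous paths of real symmetric $2n\times2n$ matrices on $[0,T]$, and $P,Q$ are complex $2n\times 2n$ matrices. The condition \eqref{bc} is \emph{self-adjoint} if $(P,Q)$ has rank $2n$ and $PJP^*=QJQ^*$. Separated Lagrangian conditions are of this kind. So is
\begin{equation}\label{Sbc}
Sz(T)=\omega z(0),\qquad S\in\Sp(2n),\quad \omega=e^{\nu T},\quad \nu\in\C,
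\end{equation}
for which $P=-\omega I$ and $Q=S$, provided that $|\omega|=1$.

Let $\gamma_\lambda(t)$ be the fundamental solution of \eqref{sys}. The eigenvalues $\lambda_j$ are the zeros, repeated according to multiplicity, of the \emph{characteristic function}
\[
F(\lambda)=\det\big(P+Q\gamma_\lambda(T)\big).
\]
We assume that the problem is non-degenerate, that is, $F(0)\ne0$; in Theorem \ref{generic} this is part of the conclusion instead. Put $\hat D=\gamma_0^TD\gamma_0$ and
\[
M_k=\int_{0<t_k<\dots<t_1<T}J\hat D(t_1)\cdots J\hat D(t_k)\,dt_k\cdots dt_1,\qquad
G_k=M_k\big(P+Q\gamma_0(T)\big)^{-1}Q\gamma_0(T),
\]
\[
\tau_m=m\sum_{k=1}^m\frac{(-1)^k}{k}\sum_{j_1+\dots+j_k=m}\Tr(G_{j_1}\cdots G_{j_k}),\qquad\text{so that}\quad \tau_1=-\Tr G_1 .
\]

The main theorem of Hu, Ou and Wang \cite[Theorem 1.1]{HOW} concerns \eqref{Sbc} with $S$ orthogonal. It states that $\Tr\mathcal F^m=\tau_m$ for $\mathcal F=D(-J\frac d{dt}-B-\nu J)^{-1}$. For $m\geq2$ the operator $\mathcal F^m$ is of trace class, and the theorem reads
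\begin{equation}\label{trace}
\sum_j\frac1{\lambda_j^m}=\tau_m .
\end{equation}
The operator $\mathcal F$ itself is in general only Hilbert--Schmidt. Its trace $\tau_1$ is a conditional trace, taken along the spectral projections of $-J\frac d{dt}$. The same authors proved \eqref{trace} with $m=1$ for Sturm--Liouville systems and asked what happens for general Hamiltonian systems \cite[Remark 3.6]{HOW}. Their formulas were later extended to Lagrangian boundary conditions \cite{HOW2} and, with Zhu, to all self-adjoint ones \cite{HOWZ}. In \cite[\S3.3]{HOW2} there is a problem with separated conditions which has no eigenvalues although $\tau_1=1$. So \eqref{trace} cannot hold for $m=1$ without some hypothesis. We ask when it does hold, and how large the error can be otherwise.

The series $\sum\lambda_j^{-1}$ is usually not absolutely convergent. We consider its symmetric partial sums and their logarithmic means,
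\[
s(r)=\sum_{|\lambda_j|<r}\frac1{\lambda_j},\qquad \bar s(R)=\frac1{\log R}\int_1^Rs(r)\,\frac{dr}r .
\]
If $s(r)$ has a limit, then $\bar s(R)$ has the same limit. Let $\mu_1(t),\dots,\mu_{2n}(t)$ be the eigenvalues of $JD(t)$. They are symmetric under $\mu\mapsto-\mu$. For $\zeta\in\C$ set
\[
h(t,\zeta)=\frac12\sum_{k=1}^{2n}|\re(\zeta\mu_k(t))|,\qquad H(\zeta)=\int_0^Th(t,\zeta)\,dt,
\]
\[
a(D)=H(1)=\frac12\int_0^T\sum_{k=1}^{2n}|\re\mu_k(t)|\,dt .
\]

\begin{thm}\label{main}
Let $B,D\in\mathcal B(2n)$.
\begin{itemize}
\item[(i)] For any boundary condition \eqref{bc}, $s(r)$ is bounded, and every limit point $\delta$ of $\bar s(R)-\tau_1$ as $R\to\infty$ satisfies $\re(\delta\zeta)\le H(\zeta)$ for all $\zeta\in\C$. If the condition is self-adjoint, then
\begin{equation}\label{bound}
\limsup_{R\to\infty}\big|\bar s(R)-\tau_1\big|\le a(D).
\end{equation}
\item[(ii)] Suppose that $D$ is $C^1$ and that the number of eigenvalues of $JD(t)$ in the open right half-plane does not depend on $t$. Then there are $B\in\mathcal B(2n)$ and a separated Lagrangian boundary condition for which $\lim_{r\to\infty}s(r)=\tau_1+a(D)$.
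\end{itemize}
\end{thm}

The bound \eqref{bound} depends neither on $B$ nor on the boundary condition. It vanishes exactly when $JD(t)$ has imaginary spectrum for all $t$. In that case the trace formula extends to the whole range of $m$. Let $\varpi$ denote the modulus of continuity of $D$.

\begin{thm}\label{imag}
Let the boundary condition be self-adjoint, and let $\sigma(JD(t))\subset i\R$ for all $t$. Then \eqref{trace} holds for every $m\ge1$, where for $m=1$ the sum means $\lim\bar s(R)$. Suppose in addition that one of the following holds:
\begin{itemize}
\item[(a)] $\int_0^T\varpi(t)^{1/2n}\,\frac{dt}t<\infty$, as is the case when $D$ is H\"older continuous;
\item[(b)] $JD(t)$ is nilpotent for all $t$;
\item[(c)] $D(t)\geq0$ for all $t$.
\end{itemize}
Then we have the trace formula and the Hill-type formula
\begin{equation}\label{pv}
\lim_{r\to\infty}\sum_{|\lambda_j|<r}\frac1{\lambda_j}=-\Tr G_1,\qquad
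\lim_{r\to\infty}\prod_{|\lambda_j|<r}\Big(1-\frac\lambda{\lambda_j}\Big)=\frac{\det(P+Q\gamma_\lambda(T))}{\det(P+Q\gamma_0(T))}.
\end{equation}
\end{thm}

In (a), $D$ may be indefinite or degenerate, and the eigenvalues of $JD(t)$ may collide and form Jordan blocks. Combining the two theorems gives a characterization.

\begin{cor}\label{iff}
For $D$ of class $C^1$ the following are equivalent:
\begin{itemize}
\item[(1)] $\sigma(JD(t))\subset i\R$ for all $t\in[0,T]$;
\item[(2)] the formulas \eqref{pv} hold on every subinterval of $[0,T]$, for every $B$ and every non-degenerate self-adjoint boundary condition.
\end{itemize}
\end{cor}

\begin{exam}
Equality in \eqref{bound} also occurs in the setting of \cite{HOW}. Take $n=T=1$, $B=0$, $D=\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$, $S=(I+J)/\sqrt2$ and $\omega=i$. Then $(JD)^2=I$, so $\gamma_\lambda(1)=\cosh\lambda\,I+\sinh\lambda\,JD$ and $F(\lambda)=-i\sqrt2\,e^{-\lambda}$. There are no eigenvalues, while $\tau_1=a(D)=1$.
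\end{exam}

Such failures turn out to be exceptional, whatever $D$ is. Fix a basis $E_1,\dots,E_d$ of the real symmetric $2n\times2n$ matrices, and a function $0\le\phi\in C_c^\infty(0,1)$ with integral $1$. Let $\xi_{kjl}$ be independent random variables, uniform on $[-1,1]$, and put
\begin{equation}\label{W}
W(t)=\sum_{k=1}^\infty2^{-k^2}\sum_{j=0}^{4^k-1}\sum_{l=1}^d\xi_{kjl}\,\phi\big(4^kt/T-j\big)E_l .
\end{equation}
All the paths $W$ lie in one bounded subset of $C^\infty$. Write $\mathfrak n(r)=\#\{j:|\lambda_j|<r\}$.

\begin{thm}\label{generic}
Let $B,D\in\mathcal B(2n)$ be arbitrary and let $\varepsilon>0$. Let the boundary condition be self-adjoint, or of the form \eqref{Sbc} with any $\nu\in\C$. Then, with probability one, the problem with $B+\varepsilon W$ in place of $B$ is non-degenerate, satisfies \eqref{pv}, and obeys the Weyl law
\[
\lim_{r\to\infty}\frac{\mathfrak n(r)}r=\frac1\pi\int_0^T\sum_{k=1}^{2n}|\mu_k(t)|\,dt .
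\]
\end{thm}

Thus, for each $D$, \eqref{pv} holds for almost every $B$ in the sense of \cite{HSY}, and any $B$ can be made to satisfy it by a $C^\infty$-small perturbation.

Two natural strengthenings remain to be considered. One might hope that $s(r)$ always converges, or at least that it does so when the spectrum of $JD$ is imaginary. Both statements are false, as the following inverse theorem will show.

\begin{thm}\label{inverse}
Let $f$ be an entire function of exponential type, real on $\R$, with $f(0)=1$. Consider the antiperiodic condition $z(0)=-z(T)$.
\begin{itemize}
\item[(i)] There is a system with $n=3$ and $B,D$ of class $C^\infty$ such that $F/F(0)=f$.
\item[(ii)] There is a system with continuous $B,D$, with $\sigma(JD(t))\subset i\R$ for all $t$, and with $F/F(0)=f$, if and only if $\log^+|f(x)|=o(|x|)$ as $x\to\pm\infty$. One can then take $n=5$.
\end{itemize}
\end{thm}

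\begin{cor}\label{diverge}
{\rm(i)} Let $\{\lambda_j\}\subset\C\setminus\{0\}$ be any sequence, invariant under conjugation, with $\mathfrak n(r)=O(r)$ and $s(r)=O(1)$. Let $\tau$ be any real number. Then some smooth antiperiodic problem has exactly these eigenvalues and has $\tau_1=\tau$. In particular, $\bar s(R)$ need not converge.

{\rm(ii)} There is an antiperiodic problem with continuous coefficients and $\sigma(JD(t))\subset i\R$ for all $t$ for which $s(r)$ has no limit.
\end{cor}

By (i), no summation method can recover $\tau_1$ from the eigenvalues in general. By (ii), the logarithmic means in Theorem \ref{imag} cannot be replaced by partial sums. We do not know whether the exponent $1/2n$ in condition (a) is optimal.

\medskip
The earliest result on this question is due to Krein \cite{K}. For $B=0$, $D\geq0$, $\int D>0$ and the antiperiodic condition, he showed that $s(r)\to0$. Case (c) of Theorem \ref{imag} rests on the classical theory of $J$-inner matrix functions \cite{AD}, and we include it for completeness. Case (b) covers the Sturm--Liouville systems of \cite{HOW}, for which $(JD)^2=0$. Agrachev \cite{Ag} obtained a related determinant formula for the second variation in optimal control. Almost sure Weyl laws for elliptic systems on the circle were proved by Bordeaux Montrieux \cite{BM}; see also Hager and Sj\"ostrand \cite{HS}. From these works we take the scheme of combining a deterministic upper bound for a determinant with probabilistic lower bounds at individual points. Our lower bound is obtained differently. It needs neither ellipticity nor smoothness, and it uses only Hamiltonian perturbations. The stability diagram of the elliptic Lagrangian solutions, which was the main application in \cite{HOW}, has since been determined by Hu and Wu \cite{HW}, and we do not return to it.

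Our proofs start from one observation. The error $s(r)-\tau_1$ is a fixed linear functional of the subharmonic function $r^{-1}\log|F(rz)|$. In the spirit of Azarin's limit sets \cite{Az}, logarithmic averaging turns this function into the support function of a convex set, and the error becomes the Steiner point of that set. The set is contained in the centrally symmetric body with support function $H$. For almost every $B$ it fills that body, and then its Steiner point is $0$.

Section \ref{s2} carries this out and proves Theorems \ref{main} and \ref{imag}. Section \ref{s3} proves Theorem \ref{generic}. The inverse problem and the counterexamples occupy Section \ref{s4}.

\section{Trace formula of first order}\label{s2}

We bound the growth of $F$ in \S\ref{s21}, express the error through $F$ in \S\ref{s22}, and derive the theorems in \S\ref{s23}. We write
\[
G=\Sp(2n,\C),\qquad \Phi(g)=\det(P+Qg),\qquad \pi_\pm=\tfrac12(I\mp iJ).
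\]
The $\pi_\pm$ are complementary orthogonal projections, and $iJ=\pi_--\pi_+$. By the Cauchy--Binet formula, $\Phi(g)$ is a linear combination of the minors of $g$, including the empty minor $1$. Hence
\begin{equation}\label{minors}
|\Phi(g)|\le C\max_{0\le k\le 2n}\|\Lambda^kg\| .
\end{equation}

\subsection{The characteristic function}\label{s21}

\begin{lem}\label{growth}
As $\lambda\to\infty$, uniformly in $t\in[0,T]$ and $0\le k\le2n$,
\[
\log\|\Lambda^k\gamma_\lambda(t)\|\le H(\lambda)+o(|\lambda|).
\]
If $\sigma(JD(t))\subset i\R$ for all $t$, then for real $x$ with $|x|$ large,
\[
\log\|\Lambda^k\gamma_x(T)\|\le C|x|\Big(\varpi\big(T|x|^{-1/2}\big)^{1/2n}+|x|^{-1/4n}\Big).
\]
\end{lem}

\begin{proof}
We freeze the coefficients, as is usual in growth estimates for canonical systems (compare \cite{Ro}). Let $N\geq1$, $t_i=iT/N$ and $0<\epsilon<1$. Choose a unitary $U_i$ that makes $JD(t_i)$ upper triangular, and put $R_i=U_i\diag(1,\epsilon,\dots,\epsilon^{2n-1})$. Then $\|R_i\|\le1$, $\|R_i^{-1}\|\le\epsilon^{1-2n}$, and
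\[
R_i^{-1}JD(t_i)R_i=\diag(\mu_1(t_i),\dots,\mu_{2n}(t_i))+O(\epsilon).
\]
On $[t_i,t_{i+1}]$ the vector $y=R_i^{-1}z$ solves $\dot y=(\lambda\diag(\mu_k(t_i))+E(t))y$, where
\[
\|E(t)\|\le C\big(\epsilon|\lambda|+\epsilon^{1-2n}(1+|\lambda|\varpi(T/N))\big).
\]
On each exterior power, the entries of the diagonal part have real part at most $h(t_i,\lambda)$, which is nonnegative. Each change of coordinates costs at most a factor $\epsilon^{-4n^2}$. Gronwall's inequality therefore gives
\[
\log\|\Lambda^k\gamma_\lambda(t)\|\le\frac TN\sum_{i=0}^{N-1}h(t_i,\lambda)+C\Big(\epsilon|\lambda|+\epsilon^{1-2n}\big(1+|\lambda|\varpi(T/N)\big)+N\log\frac1\epsilon\Big).
\]
For large $|\lambda|$ take $N=\lceil|\lambda|^{1/2}\rceil$ and $\epsilon^{2n}=\varpi(T|\lambda|^{-1/2})+|\lambda|^{-1/2}$. The error term is then $O(\epsilon|\lambda|)$. Since $h$ is continuous and homogeneous in $\zeta$, the Riemann sum is $H(\lambda)+o(|\lambda|)$. It is zero when $\lambda$ is real and the spectrum is imaginary.
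\end{proof}

By \eqref{minors}, the same bounds hold for $\log|F|$. In particular $F$ has exponential type. The expansion $\gamma_\lambda(T)=\gamma_0(T)(I+\sum_{k\geq1}\lambda^kM_k)$ gives $F(\lambda)/F(0)=\det(I+\sum\lambda^kG_k)$. As in \cite[\S2.2]{HOW}, it follows that near $0$
\begin{equation}\label{log}
\log\frac{F(\lambda)}{F(0)}=-\sum_{m\geq1}\frac{\tau_m}m\lambda^m .
\end{equation}
Hadamard's factorization thus takes the form
\begin{equation}\label{had}
F(\lambda)=F(0)\,e^{-\tau_1\lambda}\prod_j\Big(1-\frac\lambda{\lambda_j}\Big)e^{\lambda/\lambda_j}.
\end{equation}
Comparing \eqref{log} with \eqref{had} gives \eqref{trace} for all $m\geq2$. We also see that the two formulas in \eqref{pv} are equivalent.

\begin{lem}\label{real}
If the boundary condition is self-adjoint, then $F/F(0)$ is real on $\R$, and $\det(P\pi_-+Q\pi_+)\neq0$.
\end{lem}

\begin{proof}
The solutions of $Px+Qy=0$ are exactly the pairs $(JP^*\xi,-JQ^*\xi)$ with $\xi\in\C^{2n}$. Complete $(P,Q)$ to an invertible $4n\times4n$ matrix by adding rows, and multiply it by $\left(\begin{smallmatrix}I&JP^*\\ g&-JQ^*\end{smallmatrix}\right)$. The product is block triangular. Its diagonal blocks are $P+Qg$ and a constant invertible matrix. Hence $\Phi(g)=c\det(gJP^*+JQ^*)$, with $c\ne0$ independent of $g$.

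For $g\in\Sp(2n,\R)$ we have $gJP^*+JQ^*=Jg^{-T}(P+Qg)^*$. So $\Phi(g)=c\,\overline{\Phi(g)}$, which proves the first claim.

On the solution space of $Px+Qy=0$ we have $\langle iJx,x\rangle=\langle iJy,y\rangle$. If $P\pi_-\xi+Q\pi_+\xi=0$, this gives $|\pi_-\xi|^2=-|\pi_+\xi|^2$. Thus $\xi=0$.
\end{proof}

\subsection{The error as a linear functional}\label{s22}

Put $u_r(z)=r^{-1}\log|F(rz)|$. We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. It says that a sequence $v_k$ which is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $\Ll$ to a subharmonic function $v$. Along that subsequence, $\limsup v_k(z)\le v(z)$ at every point.

Lemma \ref{growth} gives
\begin{equation}\label{upper}
u_r\le H+o(1)\quad\text{locally uniformly as }r\to\infty .
\end{equation}
Also $u_r(0)\to0$. Hence $\{u_r:r\geq1\}$ is relatively compact in $\Ll(\C)$.

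Choose a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $z=\rho e^{i\theta}\neq0$ let
\[
\kappa(z)=\Delta\frac{\chi(|z|)}z=e^{-i\theta}\Big(\frac{\chi''(\rho)}\rho-\frac{\chi'(\rho)}{\rho^2}\Big).
\]
This function is supported in an annulus. For a subharmonic function $u$ with Riesz measure $m_u=\Delta u/2\pi$, define
\[
L(u)=\frac1{2\pi}\int_\C u\,\kappa\,dA+\int_{|z|<1}\frac{1-\chi(|z|)}z\,dm_u(z).
\]

\begin{lem}\label{functional}
{\rm(i)} $L(u_r)=s(r)-\tau_1$ for every $r>0$.

{\rm(ii)} Let subharmonic functions $v_k$ converge in $\Ll$ to a subharmonic function $U$ that is positively homogeneous of degree one. Then
\[
L(v_k)\to\frac1\pi\int_0^{2\pi}U(e^{i\theta})e^{-i\theta}\,d\theta,\qquad
m_{v_k}(\{|z|<1\})\to\frac1{2\pi}\int_0^{2\pi}U(e^{i\theta})\,d\theta .
\]
\end{lem}

\begin{proof}
Since $\int_0^\infty(\rho\chi''-\chi')\,d\rho=2$, every integrable function $q(\theta)$ satisfies
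\begin{equation}\label{mode}
\frac1{2\pi}\int_\C\rho\,q(\theta)\,\kappa\,dA=\frac1\pi\int_0^{2\pi}q(\theta)e^{-i\theta}\,d\theta .
\end{equation}

(i) Apply the identity $\Delta\log|F|=2\pi\sum\delta_{\lambda_j}$ to the test function $(\chi(|\lambda|/r)-\chi(|\lambda|/r'))/\lambda$. This shows that
\[
\frac1{2\pi}\int u_r\kappa\,dA-\sum_j\frac{\chi(|\lambda_j|/r)}{\lambda_j}
\]
does not depend on $r$. For small $r$ the sum is zero. In the expansion of $u_r$ given by \eqref{log}, only the term $-\re(\tau_1z)$ contributes to the integral. By \eqref{mode}, the constant value is therefore $-\tau_1$. Finally, $m_{u_r}=r^{-1}\sum\delta_{\lambda_j/r}$, so the second term of $L(u_r)$ equals $s(r)-\sum_j\chi(|\lambda_j|/r)/\lambda_j$.

(ii) Write $U=\rho\,q(\theta)$. Then $m_U=\frac1{2\pi}(q+q'')\otimes d\rho$, and this measure gives no mass to circles centred at $0$. The measures $m_{v_k}$ converge weakly to $m_U$. This proves the second limit, and it shows that $L(v_k)\to L(U)$. The measure $q+q''$ annihilates $e^{-i\theta}$, so the second term of $L(U)$ vanishes. The first term is given by \eqref{mode}.
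\end{proof}

The function $H$ is even. So Lemma \ref{functional} has the following consequence.

\begin{cor}\label{full}
If $u_r\to H$ in $\Ll$, then \eqref{pv} and the Weyl law of Theorem \ref{generic} hold.
\end{cor}

\subsection{Proofs of Theorems \ref{main} and \ref{imag}}\label{s23}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The family $\{u_r:r\geq1\}$ is bounded in $\Ll$, so its Riesz measures are locally bounded. By Lemma \ref{functional}(i), $s(r)$ is bounded. Put
\[
U_R=\frac1{\log R}\int_1^Ru_r\,\frac{dr}r .
\]
These functions are subharmonic and form a relatively compact family in $\Ll$. By linearity, $L(U_R)=\bar s(R)-\tau_1$. For $c>1$ we have $c^{-1}u_r(cz)=u_{cr}(z)$, and hence
\[
c^{-1}U_R(cz)-U_R(z)=\frac1{\log R}\Big(\int_R^{cR}-\int_1^c\Big)u_r(z)\,\frac{dr}r\longrightarrow0\quad\text{in }\Ll .
\]

Let $\bar s(R_k)-\tau_1\to\delta$ with $R_k\to\infty$. After passing to a subsequence, $U_{R_k}\to U$ in $\Ll$. The limit $U$ is subharmonic and homogeneous of degree one, and $U\le H$ by \eqref{upper}. Writing $U=\rho\,q(\theta)$, we have $q+q''\geq0$. So $U$ is convex and therefore subadditive. Its directional derivatives thus satisfy $\partial_\zeta U\le U(\zeta)$ almost everywhere. Lemma \ref{functional}(ii) and the divergence theorem now give
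\[
\re(\delta\zeta)=\frac1\pi\int_0^{2\pi}U(e^{i\theta})\re(\zeta e^{-i\theta})\,d\theta=\frac1\pi\int_{|z|<1}\partial_\zeta U\,dA\le U(\zeta)\le H(\zeta).
\]
For a self-adjoint condition, $s(r)$ and $\tau_1$ are real by Lemma \ref{real}. Taking $\zeta=\pm1$ yields \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{imag}]
The first assertion follows from \eqref{bound} and \eqref{had}. To prove \eqref{pv} it now suffices to show that $s(r)$ converges. We use the Cartwright--Levinson theorem \cite[Lecture 17]{Le}: if $F$ has exponential type and
\begin{equation}\label{cart}
\int_\R\frac{\log^+|F(x)|}{1+x^2}\,dx<\infty,
\end{equation}
then $\lim s(r)$ exists.

(a) The second bound of Lemma \ref{growth} and the substitution $t=T|x|^{-1/2}$ give \eqref{cart}.

(b) Here $H=0$. Every limit $u$ of $u_r$ satisfies $u\le0\le u(0)$, so it vanishes by the maximum principle. Corollary \ref{full} applies.

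(c) Solutions of \eqref{sys} satisfy $\frac d{dt}\langle iJz,z\rangle=2\im\lambda\,\langle Dz,z\rangle$. So for $\im\lambda\geq0$ and $\gamma=\gamma_\lambda(T)$,
\[
|(\pi_+\gamma+\pi_-)z|\le|(\pi_-\gamma+\pi_+)z|\qquad(z\in\C^{2n}).
\]
If the right side vanishes, then $\pi_+z=\pi_-z=0$. Hence the Potapov--Ginzburg transform $V=(\pi_+\gamma+\pi_-)(\pi_-\gamma+\pi_+)^{-1}$ is a holomorphic contraction on the upper half-plane. Moreover $\gamma=(\pi_-+\pi_+V)(\pi_++\pi_-V)^{-1}$. Thus $F$ is a quotient of bounded holomorphic functions there, and \eqref{cart} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\Pi_+(t),\Pi_-(t),\Pi_0(t)$ be the spectral projections of $JD(t)$ for the open right half-plane, the open left half-plane and the imaginary axis. By hypothesis the three groups of eigenvalues stay separated, so the projections are real and $C^1$. Taking the adjoint with respect to the symplectic form exchanges $\Pi_+$ and $\Pi_-$ and fixes $\Pi_0$. Hence the adjoint of Kato's generator $K=\sum_i\dot\Pi_i\Pi_i$ (see \cite[Ch.~II, \S4.2]{Ka}) is $\sum_i\Pi_i\dot\Pi_i=-K$. So $K=JB$ for some $B\in\mathcal B(2n)$. Since $[K,\Pi_i]=\dot\Pi_i$, we have $\gamma_0(t)\Pi_i(0)=\Pi_i(t)\gamma_0(t)$.

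Let $V_i$ be the range of $\Pi_i(0)$. The matrix $\hat\gamma=\gamma_0^{-1}\gamma_\lambda$ solves $\dot{\hat\gamma}=\lambda\gamma_0^{-1}JD\gamma_0\hat\gamma$, so it preserves each $V_i$. On $V_+$, Liouville's formula gives $\det(\hat\gamma(T)|_{V_+})=e^{\lambda a(D)}$. On the symplectic space $V_0$ we obtain a Hamiltonian system whose coefficient is $C^1$ and has imaginary spectrum.

Choose transversal Lagrangian subspaces $L_0,L_1$ of $V_0$, and impose the Lagrangian conditions
\[
z(0)\in V_+\oplus L_0,\qquad z(T)\in\gamma_0(T)(V_-\oplus L_1).
\]
Then $F(\lambda)=c\,e^{\lambda a(D)}F_0(\lambda)$ with $c\neq0$. Here $F_0$ is the characteristic function of the system on $V_0$ with the conditions $L_0,L_1$, and $F_0=1$ if $V_0=0$. Theorem \ref{imag}(a), applied to that system, gives $s(r)\to-F_0'(0)/F_0(0)=\tau_1+a(D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Theorem \ref{imag}(a) shows that (1) implies (2). Suppose that (1) fails. The number of eigenvalues of $JD(t)$ in the open right half-plane is lower semicontinuous in $t$. It is therefore constant and positive on an interval near a point where it is largest. On that interval, Theorem \ref{main}(ii) contradicts (2).
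\end{proof}

\section{Trace formula for almost every system}\label{s3}

In this section $B$ is replaced by $B+\varepsilon W$, and the boundary condition is as in Theorem \ref{generic}. By Corollary \ref{full}, we need a lower bound for $|F|$ that matches \eqref{upper}. On short time intervals the solutions do grow at the maximal rate. We show that the random term prevents these local growths from cancelling.

Fix $\zeta\in\C$ and a partition $0=t_0<\dots<t_N=T$ in which every $t_i/T$ is a dyadic rational. For large $k$ put
\[
\lambda=2^k\zeta,\qquad \ell=4^{-k}T,\qquad I_i=[t_i,t_i+\ell]\quad(i<N),\qquad I_N=[T-\ell,T].
\]
Let $g_i\in G$ be the transfer matrix of the system over $I_i$. Let $A_i\in G$ be the transfer matrix over the gap between $I_{i-1}$ and $I_i$. Then
\[
F(\lambda)=\Psi(g_0,\dots,g_N),\qquad\text{where}\quad \Psi(g_0,\dots,g_N):=\Phi(g_NA_Ng_{N-1}\cdots g_1A_1g_0).
\]
Set $\mathcal M_k=\prod_{i=1}^N\|\Lambda^nA_i\|$. Constants below may depend on $\zeta$ and on the partition, but not on $k$ or on the random variables.

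\subsection{Deterministic estimates}

\begin{lem}\label{local}
Given $\zeta$ and $\epsilon>0$, the partition can be chosen so that, for all large $k$,
\[
\log\mathcal M_k\geq2^k(H(\zeta)-\epsilon T)-C.
\]
\end{lem}

\begin{proof}
On $\Lambda^n\C^{2n}$ the system takes the form $\dot y=2^k(\zeta Y(t)+O(2^{-k}))y$, where $Y(t)$ is induced by $JD(t)$. The eigenvalues of $Y(t)$ are the sums of $n$ of the numbers $\mu_j(t)$. So the largest real part of an eigenvalue of $\zeta Y(t)$ is $h(t,\zeta)$.

Fix $t_*$. Choose $c\in(h(t_*,\zeta)-\epsilon,\,h(t_*,\zeta))$ that is not the real part of an eigenvalue of $\zeta Y(t_*)$, and put $Z=\zeta Y(t_*)-c$. Solve the Lyapunov equation separately on the stable and unstable subspaces of $Z$. This gives a Hermitian matrix $\Gamma$ that has a positive eigenvalue and satisfies $\Gamma Z+Z^*\Gamma>0$. The inequality persists under small perturbations of $Z$. Hence, for $t$ in a neighbourhood of $t_*$ and $k$ large,
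\[
\frac d{dt}\langle\Gamma y,y\rangle\geq2^{k+1}c\,\langle\Gamma y,y\rangle .
\]
Shrink the neighbourhood so that $c>h(t,\zeta)-\epsilon$ on it. Start the solution at an eigenvector of $\Gamma$ with positive eigenvalue. We find that the transfer matrix $A$ over any subinterval $I$ of the neighbourhood satisfies $\|\Lambda^nA\|\geq C^{-1}e^{2^kc|I|}$.

Now take a partition subordinate to a finite cover by such neighbourhoods, and multiply the estimates. The omitted intervals $I_i$ change the logarithm by $O(2^k\ell)=O(1)$.
\end{proof}

\begin{lem}\label{align}
There are a compact set $\mathcal K\subset G$ and a constant $c>0$, depending only on the boundary condition, such that $\max_{\mathcal K^{N+1}}|\Psi|\geq c\,\mathcal M_k$.
\end{lem}

\begin{proof}
For $s\in(\C\setminus\{0\})^n$ write $[s]=\diag(s_1,\dots,s_n,s_1^{-1},\dots,s_n^{-1})$. For $p,q\in G$, the function $\Phi(p[s]q)$ is a linear combination of the minors of $[s]$. It is thus a Laurent polynomial with exponents in $\{-1,0,1\}$. We claim that $p,q$ can be chosen so that the coefficient $c_0$ of $s_1\cdots s_n$ is nonzero.

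For \eqref{Sbc}, take $p=S^{-1}$ and $q=I$. Then $c_0=(-\omega)^n$. For a self-adjoint condition, note that the ranges of $\pi_\pm$ are transversal Lagrangian subspaces for the complex bilinear symplectic form. So there is $p\in G$ with $p[x,\dots,x]p^{-1}=x\pi_++x^{-1}\pi_-$ for all $x\ne0$. With $q=p^{-1}$, Lemma \ref{real} gives
\[
c_0=\lim_{x\to\infty}x^{-n}\Phi(x\pi_++x^{-1}\pi_-)=\det(P\pi_-+Q\pi_+)\neq0 .
\]

Use the Cartan decomposition $A_i=k_i[\alpha^i]k_i'$, where $k_i,k_i'\in G\cap\mathrm U(2n)$ and $\alpha^i_j\geq1$. Then $\|\Lambda^nA_i\|=\prod_j\alpha^i_j$. For $\theta$ in the unit torus of $\C^n$, choose
\[
g_0=(k_1')^{-1}q,\qquad g_i=(k_{i+1}')^{-1}k_i^{-1}\quad(0<i<N),\qquad g_N=p[\theta]k_N^{-1}.
\]
These matrices lie in a fixed compact set, and $\Psi=\Phi(p[\theta][\alpha^N]\cdots[\alpha^1]q)$. By Cauchy's inequality, the maximum of $|\Psi|$ over $\theta$ is at least $|c_0|\mathcal M_k$.
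\end{proof}

From now on $|\cdot|$ denotes the maximum norm on $\C^b$.

\begin{lem}\label{psh}
Let $v\le0$ be plurisubharmonic on $\{\xi\in\C^b:|\xi|<3\}$. Then the mean of $v$ over $[-1,1]^b$ is at least $C_b\max_{|\xi|\le1}v$, where $C_b>0$ depends only on $b$.
\end{lem}

\begin{proof}
Let $b=1$ and $|\xi_0|\le1$. By the Riesz decomposition, $-v$ is the sum of a nonnegative harmonic function and a Green potential on the disc of radius $3$. Harnack's inequality handles the harmonic part. The Green function $\mathcal G$ satisfies $\int_{-1}^1\mathcal G(x,w)\,dx\le C\,\mathcal G(\xi_0,w)$ for every $w$. Indeed, for $|w|\le2$ the left side is bounded above and the right side is bounded below, and for $|w|>2$ Harnack's inequality applies again. Hence $\frac12\int_{-1}^1v\,dx\geq C_1v(\xi_0)$. For general $b$, apply this in each variable in turn.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

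\begin{prop}\label{expect}
For any $\zeta$, any partition as above and all large $k$,
\[
\mathbb E\,\big(\log\mathcal M_k-\log|F(2^k\zeta)|\big)_+\le Ck^2 .
\]
\end{prop}

\begin{proof}
Each $I_i$ carries $d$ terms from the $k$-th layer of \eqref{W}. Let $\xi=(\xi^0,\dots,\xi^N)\in[-1,1]^b$, with $b=(N+1)d$, be their coefficients. Condition on all the other variables. Then the matrices $A_i$, and hence $\Psi$ and $\mathcal M_k$, are fixed. Each $g_i$ is an entire function of $\xi^i$.

Let $\eta=\varepsilon2^{-k^2}\ell$. For complex $|\xi|\le3$, the norm of the coefficient matrix of the system has integral $O(2^{-k})$ over $I_i$. Variation of constants therefore gives
\[
g_i=I+O(2^{-k}),\qquad \frac{\partial g_i}{\partial\xi^i_l}=\eta\big(JE_l+O(2^{-k})\big).
\]
The matrices $JE_l$ form a basis of the Lie algebra of $G$. Introduce coordinates $x\in\C^b$ by $g_i=\exp\sum_lx^i_lJE_l$. In these coordinates,
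\[
x(\xi)=x_*+\eta\big(\xi+O(2^{-k})\big),\qquad x_*=O(2^{-k}).
\]
By Brouwer's theorem, for large $k$ the image of $\{|\xi|\le1\}$ contains $\{|x-x_*|\le\eta/2\}$. The image of $\{|\xi|\le3\}$ lies in $\{|x-x_*|\le1\}$.

Regard $\Psi$ as an entire function of $x$, and let $m(\rho)=\max_{|x-x_*|\le\rho}|\Psi|$. The function $\Psi$ belongs to a fixed finite-dimensional space: the restrictions to $G^{N+1}$ of polynomials of degree at most $2n$ in each matrix. As $G$ is connected, $\max_{|x|\le1/2}|\Psi|$ is a norm on this space. It dominates every other seminorm up to a constant, and it is at most $m(1)$. Together with Lemma \ref{align}, this gives
\[
m(2)\le C\,m(1),\qquad \mathcal M_k\le C\,m(1).
\]
Since $\log m(\rho)$ is a convex function of $\log\rho$, the first inequality yields $m(\eta/2)\geq(\eta/2)^Cm(1)$.

It follows that $v(\xi)=\log(|F(\lambda)|/m(1))$ is plurisubharmonic and nonpositive for $|\xi|<3$, and that $\max_{|\xi|\le1}v\geq-Ck^2$. By Lemma \ref{psh}, the mean of $-v$ over $[-1,1]^b$ is at most $Ck^2$. Finally, $(\log\mathcal M_k-\log|F(\lambda)|)_+\le C-v$. Integrating over $\xi$ and then over the other variables proves the claim.
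\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Proposition \ref{expect} with $\zeta=0$ shows that $F(0)\ne0$ almost surely.

For general $\zeta$ and $\epsilon>0$, take the partition of Lemma \ref{local}. By Markov's inequality, the event $\log|F(2^k\zeta)|<\log\mathcal M_k-2^k\epsilon$ has probability $O(k^22^{-k})$. Apply the Borel--Cantelli lemma and let $\epsilon\to0$ along a sequence. We conclude that, almost surely,
\[
\liminf_{k\to\infty}u_{2^k}(\zeta)\geq H(\zeta)\qquad\text{for all }\zeta\in\mathbb Q+i\mathbb Q .
\]

Let $u$ be any subharmonic limit in $\Ll$ of a subsequence of $u_{2^k}$. Then $u\geq H$ on a dense set, and hence everywhere, because $u$ is upper semicontinuous and $H$ is continuous. By \eqref{upper}, $u=H$. Thus $u_{2^k}\to H$. Since $u_{c2^k}(z)=c^{-1}u_{2^k}(cz)$ for $1\le c\le2$, we get $u_r\to H$. Corollary \ref{full} completes the proof.
\end{proof}

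\section{Systems with prescribed characteristic function}\label{s4}

In \S\ref{s41} we reduce Theorem \ref{inverse} to finding an integral representation of $f$, and we treat the smooth case. The case of imaginary spectrum is settled in \S\ref{s42}, and Corollary \ref{diverge} is proved in \S\ref{s43}. In the first two subsections, $\psi=4(f-1)$.

\subsection{A triangular model}\label{s41}

\begin{lem}\label{model}
Let $X(t)$ be a continuous path of real $m\times m$ matrices, and let $\dot g_\lambda=\lambda Xg_\lambda$, $g_\lambda(0)=I$. Suppose that $g_\lambda(T)=I$ for all $\lambda$, and that
\[
\psi(\lambda)=\int_0^Tb(t)^Tg_\lambda(t)v\,dt\qquad(\lambda\in\R)
\]
for some $v\in\R^m$ and some continuous $b:[0,T]\to\R^m$. Then there is an antiperiodic problem with $n=m+1$ and $F=4^nf$. Its coefficients are as regular as $X$ and $b$, and
\[
\sigma(JD(t))=\sigma(X(t))\cup\sigma(-X(t))\cup\{0\}.
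\]
\end{lem}

\begin{proof}
Put
\[
\tilde X=\begin{pmatrix}X&0\\0&0\end{pmatrix},\qquad \tilde g=\begin{pmatrix}g_\lambda&0\\0&1\end{pmatrix},\qquad \tilde b=\frac12\begin{pmatrix}0&b\\ b^T&0\end{pmatrix},\qquad \tilde v=\begin{pmatrix}v\\1\end{pmatrix}.
\]
The system
\[
\dot z=\begin{pmatrix}-\lambda\tilde X^T&\tilde b\\0&\lambda\tilde X\end{pmatrix}z
\]
is Hamiltonian. Its monodromy matrix is $\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$ with $Z=\int_0^T\tilde g^T\tilde b\,\tilde g\,dt$, and $\tilde v^TZ\tilde v=\psi(\lambda)$.

Let $K=\tilde v\tilde v^T$, and make the symplectic substitution $z\mapsto\left(\begin{smallmatrix}I&0\\ tK/T&I\end{smallmatrix}\right)z$. The new system again has the form \eqref{sys}, and its matrix $JD(t)$ is conjugate to the old one. Its antiperiodic characteristic function is
\[
\det\begin{pmatrix}2I&Z\\K&2I+KZ\end{pmatrix}=4^n\det\Big(I+\frac14KZ\Big)=4^n\Big(1+\frac14\psi(\lambda)\Big)=4^nf(\lambda).\qedhere
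\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}(i)]
Let $\hat\psi$ be the Borel transform of $\psi$. For $\rho$ larger than the type of $\psi$, we have \cite[Lecture 9]{Le}
\[
\psi(\lambda)=\frac1{2\pi i}\oint_{|w|=\rho}e^{\lambda w}\hat\psi(w)\,dw .
\]
Choose a smooth path $w:[0,T]\to\C$ with $w(0)=w(T)=0$. Let it run once counterclockwise around the circle during $[T/3,2T/3]$, with all its derivatives vanishing at $T/3$ and $2T/3$.

Identify $\C$ with $\R^2$, let $X(t)$ be multiplication by $\dot w(t)$, and let $v=1$. For real $\lambda$ we then have $g_\lambda(t)v=e^{\lambda w(t)}$. Let $b$ be the complex conjugate of $\hat\psi(w)\dot w/2\pi i$ on $[T/3,2T/3]$, and let $b=0$ elsewhere. This function is smooth. Since $\psi$ is real on $\R$, Lemma \ref{model} applies with $m=2$.
\end{proof}

\subsection{The case of imaginary spectrum}\label{s42}

The growth condition in Theorem \ref{inverse}(ii) is necessary by Lemma \ref{growth}. Assume now that it holds. The plan is to absorb the growth of $\psi$ on the real axis into a function of type zero. This device is familiar from Kaneko's representation of hyperfunctions by measures \cite{Kan}. Here the function of type zero has to come from a system with nilpotent coefficient.

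For continuous functions $\alpha,\beta\geq0$ on $[0,1]$ with $\alpha\beta\equiv0$, consider
\begin{equation}\label{string}
\dot x_\lambda=\lambda\alpha y_\lambda,\qquad \dot y_\lambda=\lambda\beta x_\lambda,\qquad x_\lambda(0)=1,\quad y_\lambda(0)=0,
\end{equation}
and put $p(\lambda)=x_\lambda(1)$. The functions $x_\lambda$ and $y_\lambda$ are respectively even and odd in $\lambda$, and they are real for real $\lambda$. The matrix $Y=\left(\begin{smallmatrix}0&\alpha\\ \beta&0\end{smallmatrix}\right)$ is Hamiltonian and nilpotent. So Lemma \ref{growth} gives
\begin{equation}\label{zerotype}
\max_t\big(|x_\lambda(t)|+|y_\lambda(t)|\big)\le e^{o(|\lambda|)} .
\end{equation}

\begin{lem}\label{large}
One can choose $\alpha,\beta$ so that $p(\lambda)\geq\lambda^2|\psi(\lambda)|$ for all real $\lambda$ with $|\lambda|$ large, and so that $\int\beta=1$ over an initial interval on which $\alpha=0$.
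\end{lem}

\begin{proof}
Choose integers $1\le R_1<R_2<\cdots$ such that $\lambda^2|\psi(\pm\lambda)|\le\exp(2^{-m-2}\lambda)$ for $\lambda\geq R_m$. Let $(a_k)$ be a sequence which contains, for each $m\geq1$, exactly $R_m$ terms equal to $2^{-m}/R_m$. Then $\sum a_k=1$. For $R_{m-1}\le\lambda\le R_m$, the inequality $\log(1+t)\geq t/2$ on $[0,1]$ gives
\[
\prod_k(1+a_k\lambda)\geq\exp(2^{-m-1}\lambda)\geq\lambda^2|\psi(\pm\lambda)| .
\]

We build $\alpha$ and $\beta$ from bumps on consecutive intervals. First comes a $\beta$-bump of integral $1$. Then, for each $k$, come a $\beta$-bump and an $\alpha$-bump, each of integral $a_k$ and of length $\ell_k$. After the point where these accumulate comes an $\alpha$-bump of integral $1$. Since $\sum a_k<\infty$, we can arrange that $\sum\ell_k<\frac14$ and $a_k/\ell_k\to0$. The functions $\alpha$ and $\beta$ are then continuous.

Let $\lambda\geq1$. Then $x_\lambda$ and $y_\lambda$ are nonnegative and nondecreasing. The $k$-th pair of bumps multiplies $x_\lambda+y_\lambda$ by at least $1+a_k\lambda$. The last bump replaces $x_\lambda$ by $x_\lambda+\lambda y_\lambda\geq x_\lambda+y_\lambda$. Hence $p(\pm\lambda)\geq\prod(1+a_k\lambda)$.
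\end{proof}

Fix such $\alpha,\beta$. For a zero $\mu$ of $p$, put
\[
c_\mu=\int_0^1(\alpha|y_\mu|^2+\beta|x_\mu|^2)\,dt .
\]
The first bump shows that $c_\mu\geq1$. Integrating $\frac d{dt}\re(x_\mu\bar y_\mu)$ gives $c_\mu\re\mu=0$. So $\mu$ is imaginary, $x_\mu$ is real and $y_\mu$ is imaginary. Integrating $\frac d{dt}(x_\lambda y_\mu-y_\lambda x_\mu)$ gives
\[
p(\lambda)y_\mu(1)=-(\lambda-\mu)\int_0^1(\beta x_\mu x_\lambda-\alpha y_\mu y_\lambda)\,dt .
\]
Letting $\lambda\to\mu$, we obtain $p'(\mu)y_\mu(1)=-c_\mu$. Thus the zeros are simple, $|p'(\mu)|^{-1}\le e^{o(|\mu|)}$ by \eqref{zerotype}, and
\begin{equation}\label{CD}
\frac{p(\lambda)}{p'(\mu)(\lambda-\mu)}=\frac1{c_\mu}\int_0^1(\beta x_\mu x_\lambda-\alpha y_\mu y_\lambda)\,dt .
\end{equation}
Since $p$ is even and of exponential type, $p(\lambda)=\prod_{\im\mu>0}(1+\lambda^2/|\mu|^2)$. In particular, $|p|\geq1$ on $\R$ and on the four diagonal rays, where $\lambda^2\in i\R$.

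\begin{lem}\label{interp}
There are $\sigma>0$ and continuous real functions $b_1,\dots,b_4$ such that
\begin{align}
\psi(\lambda)={}&p(\lambda)\int_0^\sigma\big(b_1(s)\cos s\lambda+b_2(s)\sin s\lambda\big)\,ds\notag\\
&+\cos\sigma\lambda\int_0^1\big(b_3(t)x_\lambda(t)+b_4(t)y_\lambda(t)\big)\,dt .\label{rep}
\end{align}
\end{lem}

\begin{proof}
Choose $\sigma>0$ with $|\psi(\lambda)|\le Ce^{\sigma|\lambda|/2}$. Let $\xi$ run over the zeros of $\cos\sigma\lambda$, and $\mu$ over the zeros of $p$. Consider the Lagrange interpolation series
\[
\psi_1(\lambda)=p(\lambda)\sum_\xi\frac{\psi(\xi)}{p(\xi)}\,\frac{\sin\sigma(\lambda-\xi)}{\sigma(\lambda-\xi)}
+\cos\sigma\lambda\sum_\mu\frac{\psi(\mu)}{\cos\sigma\mu}\,\frac{p(\lambda)}{p'(\mu)(\lambda-\mu)} .
\]
The coefficients of the first sum are $O(\xi^{-2})$ by Lemma \ref{large}. Those of the second are $O(e^{-\sigma|\mu|/2})$. In the first sum substitute
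\[
\frac{\sin\sigma(\lambda-\xi)}{\sigma(\lambda-\xi)}=\frac1\sigma\int_0^\sigma(\cos s\xi\cos s\lambda+\sin s\xi\sin s\lambda)\,ds,
\]
and in the second substitute \eqref{CD}. By \eqref{zerotype}, the series of kernels converge uniformly. So $\psi_1$ has the form \eqref{rep} with continuous complex functions $b_i$. In particular it has exponential type.

The functions $\psi$ and $\psi_1$ agree at all the zeros of $p(\lambda)\cos\sigma\lambda$, and these zeros are simple. Hence
\[
E(\lambda)=\frac{\psi(\lambda)-\psi_1(\lambda)}{p(\lambda)\cos\sigma\lambda}
\]
is entire. As a quotient of functions of exponential type, it has exponential type.

On the diagonal rays, $|p(\lambda)\cos\sigma\lambda|\geq\sinh(\sigma|\lambda|/\sqrt2)$, so $\psi/(p\cos\sigma\lambda)\to0$ there. The function $\psi_1/(p\cos\sigma\lambda)$ is a sum of simple fractions. Its poles lie on the coordinate axes and its residues are absolutely summable. So it too tends to $0$ on the diagonal rays. By the Phragm\'en--Lindel\"of principle, $E$ is bounded, and therefore $E=0$. Finally, we may replace the $b_i$ by their real parts, because all the other functions in \eqref{rep} are real for real $\lambda$.
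\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}(ii)]
Let $\Gamma_\lambda(t)$ be the fundamental matrix of \eqref{string}, and let $J_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. During the time interval $[0,T]$, let the point $(s,t)$ travel once around the boundary of $[0,\sigma]\times[0,1]$, starting at $(0,0)$. Let it move smoothly and monotonically along each side, with zero speed at the corners. On $\R^2\otimes\R^2$ put
\[
g_\lambda=e^{s\lambda J_2}\otimes\Gamma_\lambda(t),\qquad X=\dot s\,J_2\otimes I+\dot t\,I\otimes Y(t),\qquad v=e_1\otimes e_1 .
\]
Then $\dot g_\lambda=\lambda Xg_\lambda$, and $g_\lambda=I$ at both ends of the loop. The path $X$ is continuous, and its spectrum is imaginary because $\dot s\dot t=0$.

On the side $t=1$, two of the components of $g_\lambda v$ are $p(\lambda)\cos s\lambda$ and $p(\lambda)\sin s\lambda$. On the side $s=\sigma$, two of them are $x_\lambda(t)\cos\sigma\lambda$ and $y_\lambda(t)\cos\sigma\lambda$. Let the corresponding components of $b$ be $|\dot s|b_1,|\dot s|b_2$ on the first side and $|\dot t|b_3,|\dot t|b_4$ on the second. Let all other components, and $b$ on the other two sides, be zero. Then $b$ is continuous, and \eqref{rep} is the hypothesis of Lemma \ref{model} with $m=4$.
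\end{proof}

\subsection{Divergence of the series}\label{s43}

\begin{proof}[Proof of Corollary \ref{diverge}]
(i) By Lindel\"of's theorem \cite[Lecture 5]{Le}, the conditions $\mathfrak n(r)=O(r)$ and $s(r)=O(1)$ imply that
\[
f(\lambda)=e^{-\tau\lambda}\prod_j(1-\lambda/\lambda_j)e^{\lambda/\lambda_j}
\]
has exponential type. Apply Theorem \ref{inverse}(i). For the last assertion take $\lambda_j=\pm j$, and choose the signs so that $s(r)$ is bounded and stays alternately near $0$ and near $1$ on sufficiently long intervals.

(ii) By Theorem \ref{inverse}(ii), it suffices to find a suitable function $f$. Consider the Fr\'echet space of entire functions for which all the norms
\[
\|f\|_\epsilon=\sup_{\lambda\in\C}|f(\lambda)|\,e^{-|\im\lambda|-\epsilon|\lambda|},\qquad\epsilon>0,
\]
are finite. Let $\mathcal H$ be the closure in this space of the real polynomials with value $1$ at $0$. Every $f\in\mathcal H$ satisfies the hypotheses of Theorem \ref{inverse}(ii).

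We first check that $\lambda^ke^{is\lambda}$ is a limit of polynomials when $-1\le s\le1$. On the open $\epsilon$-neighbourhood of the segment $[-i,i]$, the map $w\mapsto e^{\lambda w}$ is holomorphic with values in the Banach space defined by $\|\cdot\|_\epsilon$. Its Taylor coefficients at $w=0$ are polynomials in $\lambda$. By the identity theorem, the map and all its derivatives take values in the closure of the polynomials, as claimed. Consequently, any finite combination $f$ of these functions that is real on $\R$ and has $f(0)=1$ lies in $\mathcal H$.

Let $\mathcal U_N$ be the set of $f\in\mathcal H$ for which there are radii $r_2>r_1>N$ such that $f$ has no zeros on the two circles and $|s(r_2)-s(r_1)|>\frac13$. Here $s$ is formed from the zeros of $f$. The difference $s(r_2)-s(r_1)$ is a contour integral of $f'/(\lambda f)$, so $\mathcal U_N$ is open. To see that it is dense, let
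\[
\varphi(z)=1-\tfrac19\big(2\sin(z+\tfrac\pi6)-1\big)^2 .
\]
This trigonometric polynomial has degree two, and $0\le\varphi\le1$ on $\R$. Hence $|\varphi(z)|\le e^{2|\im z|}$. Also $\varphi(z)=1+O(z^2)$. Its zeros are the double zeros $-\frac{2\pi}3+2\pi k$ and the simple zeros $\frac\pi3+2\pi k\pm i\operatorname{arcosh}2$, with $k\in\mathbb Z$. The only one of modulus $\frac{2\pi}3$ is $-\frac{2\pi}3$.

Given a real polynomial $q$ with $q(0)=1$, put
\[
f_m(\lambda)=q(\lambda)\,\varphi(\lambda/2m)^m .
\]
By the preceding paragraphs, $f_m\in\mathcal H$ and $|f_m|\le|q|e^{|\im\lambda|}$, and $f_m\to q$ locally uniformly. Hence $f_m\to q$ in $\mathcal H$. For large $m$, the only zero of $f_m$ on the circle $|\lambda|=4\pi m/3$ is $-4\pi m/3$, and its multiplicity is $2m$. So $s(r)$ jumps by $-3/(2\pi)$ across this circle. Since $3/(2\pi)>\frac13$, we have $f_m\in\mathcal U_N$ for large $m$.

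By Baire's theorem, some $f$ belongs to every $\mathcal U_N$. For this $f$, the function $s(r)$ has no limit.
\end{proof}

\end{document}
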